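\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Petz recovery and its iterates]{Sharp entropy bounds for Petz recovery and its iterates on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a quantum channel between von Neumann algebras, let $\R$ be its Petz map with respect to a faithful state $B$, and put $T=\R\circ\phi$. We prove that every state $A$ of finite relative entropy satisfies
\[
D(A\|B)-D(TA\|B)\geq\tfrac{\pi}{8}\|A-TA\|_1^2,
\]
and that $\pi/8$ is the best constant. More generally, we find the exact entropy cost of any given change in measurement statistics under $T$. It follows that, for every channel, $T^nA$ is recoverable up to an error of $(8D(A\|B)/\pi(n+1))^{1/2}$, and we show that this order is optimal. This uniform estimate replaces a recent claim that $T^n$ always converges in operator norm on $L^p$, $1<p<\infty$, to which we give a counterexample. Finally, we settle the question of norm convergence on $L^1$. It holds exactly when $I-T$ has closed range, and we determine the convergence time up to absolute constants.
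\end{abstract}

\maketitle

\section{Introduction}

We start by fixing notation for non-commutative $L^p$ spaces and relative entropy. Let $\M$ be a $\sigma$-finite von Neumann algebra, and let $L^p(\M)$ be its Haagerup spaces, with trace functional $\tr$ on $L^1(\M)$ (see \cite{hiai}). If $\M$ has a faithful normal trace $\tau$, the reader may take the usual spaces $L^p(\M,\tau)$ and $\tr=\tau$. A \emph{state} is a positive $A\in L^1(\M)$ with $\tr A=1$. A \emph{measurement} is a finite family of non-zero projections $e_j\in\M$ with sum $1$. Its distribution in the state $A$ is $(\tr(e_jA))_j$.
\medskip

Fix a faithful state $B$. We write $D(A\|B)$ for Araki's relative entropy, which for matrices is $\tr A(\log A-\log B)$. It is jointly convex and lower semicontinuous, and it does not increase under channels \cite{op}. We write $\mathcal S_2(A|B)=\|B^{-1/4}AB^{-1/4}\|_2^2$ for the sandwiched quasi-relative entropy, so that $D\le\log\mathcal S_2$ \cite{jen}. The fidelity is $F(A,A')=\|A^{1/2}A'^{1/2}\|_1$.
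\medskip

A \emph{channel} $\phi:L^1(\M)\to L^1(\N)$ is the preadjoint of a normal unital completely positive map $\phi^*:\N\to\M$. We assume throughout that $C=\phi(B)$ is faithful. The \emph{Petz map} \cite{ac,petz} is the unique channel $\R:L^1(\N)\to L^1(\M)$ with
\begin{equation}\label{petz}
\R(C^{1/2}yC^{1/2})=B^{1/2}\phi^*(y)B^{1/2},\qquad y\in\N .
\end{equation}
It sends $C$ to $B$, and its own Petz map is $\phi$. Put $T=\R\circ\phi$. A state $A$ is \emph{recoverable} if $TA=A$. When $D(A\|B)<\infty$, the two halves of the round trip lose the entropies
\[
\delta_\phi=D(A\|B)-D(\phi A\|C),\qquad \delta_\R=D(\phi A\|C)-D(TA\|B).
\]

Petz \cite{petz} proved that $A$ is recoverable if and only if $\delta_\phi=0$. Dimension-free quantitative forms of this theorem are known when $\R$ is replaced by an average of its modular rotations \cite{jrsww,sbt,fh}. For $\R$ itself they are known under a symmetry assumption, for instance when $\phi$ is unital and $B$ is the trace \cite{gjll}. The fidelity bound conjectured for $\R$ in \cite{sbw} is false in general \cite{bh0}. The general estimates of $\|A-TA\|_1$ by $\delta_\phi$ in \cite{cv,gw}, and the recent stronger ones of Yang \cite{yang}, have constants that depend on the spectra of the states. A universal bound of Bhattacharya (see \cite[(4)]{bh}) uses $\mathcal S_2$ in place of $D$:
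\begin{equation}\label{s2}
\|A-TA\|_1^2\le \mathcal S_2(A|B)-\mathcal S_2(\phi A|C).
\end{equation}

In \cite{bh}, Bhattacharya proposes that a sender who wants her state to be recoverable should apply $T$ to it many times. He works with a finite trace and with $B$ and $C$ bounded and invertible. The iterates $T^n$ converge strongly to a channel $\psi$, which projects onto the fixed points of $T$. Theorems 1 and 2 of \cite{bh} assert that they also converge in operator norm on $L^p$ for $1<p<\infty$, which would give the sender a number of steps that works uniformly in her state. The case $p=1$ is left open there. Two examples describe the actual situation. In both, $B=1$ and $\R=\phi$.
\medskip

\begin{enumerate}
\item Let $\M=\bigoplus_{j\ge1}\mathbb C^2$, where each point of the $j$th summand has mass $2^{-j-1}$. Let $\phi$ exchange these two points with probability $1/2j$. The element $X_j=(1,-1)$ of the $j$th summand satisfies $T^nX_j=(1-1/j)^{2n}X_j$ and $\psi X_j=0$. Hence $\|T^n-\psi\|_{L^p\to L^p}\ge1$ for all $n$ and $p$. So the two theorems are false as stated. Their proof assumes that $1$ is an isolated point of the spectrum of $T$ on $L^2$.
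\medskip

\item Let $\phi$ be the Ornstein--Uhlenbeck operator at time $1$ for the Gaussian measure on $\mathbb R$. Then $\|T^n-\psi\|_{L^2\to L^2}=e^{-2n}$. However, densities supported far from the origin show that $\|T^n-\psi\|_{L^1\to L^1}=2$ for all $n$. So even a spectral gap does not give norm convergence on $L^1$.
\end{enumerate}
\medskip

In this paper we show that the sender nevertheless has a uniform guarantee, with no assumption on the algebra or the channel. It rests on the inequalities
\begin{equation}\label{main}
\delta_\phi+\delta_\R\ge\frac\pi8\|A-TA\|_1^2,\qquad
\delta_\phi+\delta_\R\ge(\pi-2\log2)\bigl(1-F(A,TA)\bigr).
\end{equation}
Thus the ordinary Petz map obeys a universal relative entropy bound once the entropy lost during recovery is counted. Both constants are optimal. They come from an exact solution of the underlying extremal problem (Theorems \ref{t1} and \ref{t2}).
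\medskip

The left side of \eqref{main} telescopes along an orbit. We obtain
\begin{equation}\label{rate}
\|T^{n+1}A-T^nA\|_1\le\sqrt{\frac{8\,D(A\|B)}{\pi(n+1)}},
\end{equation}
and this is optimal up to an absolute factor for all $n\geq 1$ and all entropy budgets at most $n$ (Theorem \ref{t3}). So $8D(A\|B)/\pi\varepsilon^2$ steps always produce a state that the receiver can recover to within $\varepsilon$. Telescoping \eqref{s2} would give $\mathcal S_2(A|B)-1$ in place of $8D(A\|B)/\pi$. That quantity is at least $e^{D(A\|B)}-1$, and it can be infinite when $D(A\|B)$ is finite. Our last result (Theorem \ref{t4}) characterises norm convergence on $L^1$.
\medskip

Our proof of \eqref{main} uses the strip method of \cite{jrsww,sbt,fh}. The closest earlier work is \cite{yang}, where, for matrices, the entropy loss of one channel is written as the sum of two boundary integrals with the kernels $k_0$ and $k_1$ used below. Wang \cite{wang} uses the same Poisson formula to find sharp $L_p$-regularity constants of semigroups. The new step here is to combine the $k_1$ integral for $\phi$ with the $k_0$ integral for $\R$, using test functions that vary along the boundary. These are chosen so that the rotated Petz maps cancel from the sum. For classical reversible chains, control of an orbit by its entropy increments goes back to Fritz \cite{fritz} and Barron \cite{barron}. Theorem \ref{t4} is a non-commutative version of a theorem of Aldous \cite{aldous}.

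\section{Main results}

We first record some standard facts. Put $\langle x,y\rangle_B=\tr(x^*B^{1/2}yB^{1/2})$ for $x,y\in\M$, with norm $\|\cdot\|_B$. By \eqref{petz} and data processing for $\mathcal S_2$ \cite{jen},
\begin{equation}\label{kms}
T(B^{1/2}xB^{1/2})=B^{1/2}T^*(x)B^{1/2},\qquad
\langle x,T^*x\rangle_B=\|\R^*x\|_C^2\le\|x\|_B^2 .
\end{equation}
So $T^*$ is a positive contraction for this inner product, and its powers converge strongly by the spectral theorem. The elements $B^{1/2}xB^{1/2}$ are dense in $L^1(\M)$, and $\|B^{1/2}xB^{1/2}\|_1\le\|x\|_B$. Hence $T^n$ converges strongly on $L^1(\M)$ to a channel $\psi$, which projects onto the fixed points of $T$. This part of \cite{bh} is unaffected by Example (1).
\medskip

Call a state $X$ \emph{comparable} with $B$ if $\lambda^{-1}B\le X\le\lambda B$ for some $\lambda$. Such states are dense in the set of all states. For them, the Connes cocycle
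\[
c_X(z)=X^{z/2}B^{-z/2}
\]
extends to a bounded, strongly continuous $\M$-valued function on $|\operatorname{Re}z|\le1$, analytic in the interior and unitary on the imaginary axis \cite[\S VIII.3]{tak}. The operator $h_X=2c_X'(0)$ is self-adjoint, and $D(X\|B)=\tr(Xh_X)$. For matrices, $h_X=\log X-\log B$. We use the same notation on $\N$, with $C$ in place of $B$.

The relative modular operator of a faithful state $X$ acts on $L^2(\M)$. It satisfies $\Delta_{B,X}^{z/2}(xX^{1/2})=B^{z/2}xX^{(1-z)/2}$ for $x\in\M$ and $0\le\operatorname{Re}z\le1$. This function of $z$ is bounded and continuous, and analytic in the interior.
\medskip

Our first lemma reduces everything to comparable states. The Gaussian filtering in its proof is taken from \cite{fhsw}.

\begin{lem}\label{l1}
If $D(A\|B)<\infty$, there are states $A_k$ comparable with $B$ such that $\|A_k-A\|_1\to0$ and $\limsup_k D(A_k\|B)\le D(A\|B)$.
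\end{lem}

\begin{proof}
Mixing a state with $B$ does not increase its relative entropy, so we may assume that $A$ is faithful. Put $\xi=A^{1/2}$, $\Delta=\Delta_{B,A}$ and $\gamma_k(t)=\sqrt{k/\pi}\,e^{-kt^2}$. Define elements of $\M$ by
\[
a_k=\int_{\mathbb R}\gamma_k(t)B^{it}A^{-it}\,dt,\qquad
b_k=\int_{\mathbb R}\gamma_k(t-i/2)B^{it}A^{-it}\,dt .
\]
Then $\|a_k\|\le1$, and $\xi_k:=a_k\xi=e^{-(\log\Delta)^2/4k}\xi$ tends to $\xi$. Also $\xi_k=\Delta^{1/2}b_k\xi=B^{1/2}b_k$. Thus $X_k=\xi_k\xi_k^*$ satisfies $X_k\le\|b_k\|^2B$ and tends to $A$ in $L^1$.

Kosaki's formula \cite[Chapter 5]{op} says that $D(X_k\|B)$ is the supremum of
\[
\|\xi_k\|_2^2\log n-\int_{1/n}^\infty\Bigl(\|\xi_k-x_t\xi_k\|_2^2+t^{-1}\|B^{1/2}x_t\|_2^2\Bigr)\frac{dt}{t}
\]
over positive integers $n$ and $\M$-valued step functions $x_t$. We have $\|B^{1/2}x_t\|_2\ge\|B^{1/2}x_ta_k\|_2=\|\Delta^{1/2}x_t\xi_k\|_2$. Minimising over the vector $x_t\xi_k$ shows that the bracket is at least $\langle\xi_k,\Delta(t+\Delta)^{-1}\xi_k\rangle$. Integration gives
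\[
D(X_k\|B)\le-\langle\xi_k,(\log\Delta)\xi_k\rangle .
\]
The right side tends to $-\langle\xi,(\log\Delta)\xi\rangle=D(A\|B)$ by dominated convergence. Take $A_k=(1-1/k)X_k/\tr X_k+B/k$.
\end{proof}

For $0<x<1$ and $t\in\mathbb R$, let
\[
\mathsf p_x(t)=\frac{\sin\pi x}{2(\cosh\pi t+\cos\pi x)},\quad
k_1(t)=\frac{\pi}{2(\cosh\pi t+1)},\quad
k_0(t)=\frac{\pi}{2(\cosh\pi t-1)} .
\]
A bounded continuous function $u$ on $0\le\operatorname{Re}z\le1$ that is harmonic in the interior satisfies the Poisson formula
\begin{equation}\label{poisson}
u(x)=\int_{\mathbb R}\mathsf p_{1-x}(t)u(it)\,dt+\int_{\mathbb R}\mathsf p_x(t)u(1+it)\,dt .
\end{equation}
Here $\int\mathsf p_x=x$ and $\int k_1=1$. By dominated convergence, for bounded measurable $f$,
\begin{equation}\label{limits}
\lim_{x\downarrow0}\frac1x\int\mathsf p_xf=\int k_1f,\qquad
\lim_{x\downarrow0}\frac1x\int\mathsf p_{1-x}f=\int k_0f,
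\end{equation}
where the second limit requires $f(t)=O(t^2)$ at $0$.

For probability vectors $P,Q$ and $0<\mu\le1$, define
\begin{equation}\label{Lambda}
\Lambda_\mu(P,Q)=\int_0^1\Bigl[D(P\|w)+\frac{\mu^2}{y^2}D(Q\|w)\Bigr]dy,\qquad
w=\frac{y^2P+\mu^2Q}{y^2+\mu^2}.
\end{equation}
This function is jointly convex, and it is lower semicontinuous by Fatou's lemma. We regard $w$ as a function of $t$ through $y=\tanh(\pi t/2)$. Since $k_1\,dt=dy/2$ and $k_0=k_1/y^2$, we have
\begin{gather}
\Lambda_\mu(P,Q)=\int_{\mathbb R}\bigl[k_1D(P\|w)+\mu^2k_0D(Q\|w)\bigr]dt,\label{Lt}\\
k_1P+\mu^2k_0Q=(k_1+\mu^2k_0)\,w .\label{cancel}
\end{gather}

\begin{thm}\label{t1}
Let $A$ be a state with $D(A\|B)<\infty$. Let $P$ and $Q$ be the distributions of a measurement in the states $A$ and $TA$. Then, for $0<\mu\le1$,
\[
\delta_\phi+\mu^2\delta_\R\ge\Lambda_\mu(P,Q).
\]
\end{thm}

\begin{proof}
The left side equals $D(A\|B)-(1-\mu^2)D(\phi A\|C)-\mu^2D(TA\|B)$. By Lemma \ref{l1} and lower semicontinuity, we may assume that $A$ is comparable with $B$. Then $Y=\phi A$ is comparable with $C$, and $TA$ with $B$. The entries $p_j,q_j$ of $P,Q$ are positive. Each $\log w_j(t)$ is smooth, bounded and even, and $w_j(t)=q_j+O(t^2)$.

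Let $\phi^*=V^*\varrho(\cdot)V$ be a Stinespring representation, with $V$ an isometry defined on $L^2(\M)$ and $\varrho$ normal. Let $X$ be either $A$ or $TA$, and put $r_j=\tr(e_jX)$. Define
\[
G_j(z)=\varrho(c_Y(z))\,V\bigl(B^{z/2}e_jX^{(1-z)/2}\bigr),\qquad 0\le\operatorname{Re}z\le1 .
\]
These vector functions are bounded and continuous, and analytic in the interior. Since $c_Y(it)$ is unitary, $\langle G_j(it),G_l(it)\rangle=\delta_{jl}r_j$. On the other edge we use \eqref{petz} and the identity
\[
C^{1/2}c_Y(1+it)^*c_Y(1+it)C^{1/2}=C^{it/2}YC^{-it/2}.
\]
They give $\langle G_j(1+it),G_l(1+it)\rangle=\delta_{jl}W_j(t)$, where
\[
W_j(t)=\tr\bigl[B^{it/2}e_jB^{-it/2}\,\R(C^{it/2}YC^{-it/2})\bigr].
\]
The vector $W(t)$ is a probability vector with $W(0)=Q$, and it is the same for both choices of $X$.

Let $u_j$ be the bounded harmonic function with $u_j(it)=0$ and $u_j(1+it)=\log(r_j/w_j(t))$. The boundary data are smooth and even. So $u_j$ has a harmonic conjugate $\tilde u_j$ that is continuous on the closed strip and vanishes on $[0,1]$. Put $g_j=\exp((u_j+i\tilde u_j)/2)$ and $G=\sum_jg_jG_j$. Then $G$ is bounded and $\|G(it)\|^2=1$. By \eqref{poisson} and convexity of the squared norm,
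\begin{equation}\label{sub}
\|G(x)\|^2-1\le\int_{\mathbb R}\mathsf p_x(t)\Bigl[\sum_j\frac{r_jW_j(t)}{w_j(t)}-1\Bigr]dt .
\end{equation}
Writing $G^0=\sum_jG_j$, we also have
\begin{equation}\label{split}
\|G(x)\|^2=\|G^0(x)\|^2+\sum_{j,l}\bigl(g_j(x)g_l(x)-1\bigr)\langle G_j(x),G_l(x)\rangle .
\end{equation}

First take $X=A$ and let $x\downarrow0$. Since $B^{x/2}X^{(1-x)/2}=c_X(x)^{-1}X^{1/2}$,
\begin{align*}
\|G^0(x)\|^2&=\tr\bigl[c_X(x)^{-1}X(c_X(x)^{-1})^*\,\phi^*(c_Y(x)^*c_Y(x))\bigr]\\
&=1-x\tr(Xh_X)+x\tr(\phi(X)h_Y)+O(x^2)\\
&=1-x\delta_\phi+O(x^2).
\end{align*}
By \eqref{limits}, $u_j(x)=x\int k_1\log(p_j/w_j)+o(x)$. So the double sum in \eqref{split} is $x\int k_1D(P\|w)+o(x)$. Dividing \eqref{sub} by $x$, we get
\begin{equation}\label{first}
\delta_\phi\ge\int_{\mathbb R}k_1\Bigl[D(P\|w)+1-\sum_j\frac{p_jW_j}{w_j}\Bigr]dt .
\end{equation}

Next take $X=TA=\R Y$ and $x=1-s$, with $s\downarrow0$. Now $B^{x/2}X^{s/2}=B^{1/2}c_X(s)^*$ and $c_Y(x)C^{1/2}=Y^{1/2}(c_Y(s)^{-1})^*$. By \eqref{petz},
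\begin{align*}
\|G^0(1-s)\|^2&=\tr\bigl[c_X(s)^*c_X(s)\,\R\bigl(c_Y(s)^{-1}Y(c_Y(s)^{-1})^*\bigr)\bigr]\\
&=1+s\tr(h_X\R Y)-s\tr(Yh_Y)+O(s^2)\\
&=1-s\delta_\R+O(s^2).
\end{align*}
Since $\log(q_j/w_j(t))=O(t^2)$, \eqref{limits} gives $u_j(1-s)=s\int k_0\log(q_j/w_j)+o(s)$. So the double sum in \eqref{split} is $s\int k_0D(Q\|w)+o(s)$. The bracket in \eqref{sub} equals $\sum_j(q_j/w_j-1)W_j$, which is also $O(t^2)$. Dividing by $s$, we get
\begin{equation}\label{second}
\delta_\R\ge\int_{\mathbb R}k_0\Bigl[D(Q\|w)+1-\sum_j\frac{q_jW_j}{w_j}\Bigr]dt .
\end{equation}

Add $\mu^2$ times \eqref{second} to \eqref{first}. By \eqref{cancel},
\[
\sum_j\frac{k_1p_j+\mu^2k_0q_j}{w_j}\,W_j=k_1+\mu^2k_0 ,
\]
so the terms containing $W$ cancel against the constant terms. What remains is \eqref{Lt}.
\end{proof}

\begin{cor}\label{c1}
If $D(A\|B)<\infty$ and $0<\mu\le1$, then
\begin{equation}\label{pinsker}
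\delta_\phi+\mu^2\delta_\R\ge\tfrac12\,\mu\arctan(1/\mu)\,\|A-TA\|_1^2 .
\end{equation}
Both inequalities in \eqref{main} hold, and $\|A-TA\|_1^4\le16\,\delta_\phi\,D(A\|B)$.
\end{cor}

\begin{proof}
Choose a measurement with $\|P-Q\|_1=\|A-TA\|_1$. By Pinsker's inequality, the integrand in \eqref{Lambda} is at least
\[
\frac12\Bigl[\frac{\mu^4}{(y^2+\mu^2)^2}+\frac{\mu^2y^2}{(y^2+\mu^2)^2}\Bigr]\|P-Q\|_1^2
=\frac{\mu^2\,\|P-Q\|_1^2}{2(y^2+\mu^2)} .
\]
Integration gives \eqref{pinsker}, and $\mu=1$ gives the first inequality in \eqref{main}.

If $\delta_\phi>0$, take $\mu^2=\delta_\phi/(\delta_\phi+\delta_\R)$ and use $\arctan(1/\mu)\ge(1+\mu^2)^{-1/2}\ge1-\mu^2/2$. This yields $\|A-TA\|_1^4\le16\delta_\phi(\delta_\phi+\delta_\R)\le16\delta_\phi D(A\|B)$. If $\delta_\phi=0$, divide \eqref{pinsker} by $\mu$ and let $\mu\downarrow0$.

For the fidelity, write $\Lambda_1(P,Q)=\sum_j\ell(p_j,q_j)$, where
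\[
\ell(p,q)=\int_0^1\Bigl[p\log\frac{(1+y^2)p}{y^2p+q}+\frac{q}{y^2}\log\frac{(1+y^2)q}{y^2p+q}\Bigr]dy .
\]
The function $\ell$ is homogeneous of degree one, and
\[
\ell(0,1)=\frac\pi2-\log2=:\alpha,\qquad \ell(1,0)=\frac\pi2+\log2 .
\]
Let $f(p)=\ell(p,1)-\alpha(\sqrt p-1)^2$. Then $f(0)=f(1)=f'(1)=0$ and $f''(p)=p^{-3/2}(\arctan\sqrt p-\alpha/2)$. Since $\alpha/2<\pi/4$, there is $p_*<1$ such that $f$ is concave on $[0,p_*]$ and convex on $[p_*,\infty)$. Convexity gives $f\ge0$ on $[p_*,\infty)$, and concavity then gives $f\geq0$ on $[0,p_*]$. Hence
\[
\Lambda_1(P,Q)\ge\alpha\sum_j(\sqrt{p_j}-\sqrt{q_j})^2=2\alpha\Bigl(1-\sum_j\sqrt{p_jq_j}\Bigr).
\]
The infimum of $\sum_j\sqrt{p_jq_j}$ over all measurements is $F(A,TA)$ \cite{alb}. This proves the second inequality in \eqref{main}.
\end{proof}

We now show that Theorem \ref{t1} cannot be improved for any $P$, $Q$ or $\mu$. The next lemma lets us build examples from maps that lose some trace.

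\begin{lem}\label{l2}
Let $\M,\N$ be finite dimensional, with faithful states $B,C$. Let $\phi_0$ be completely positive, and put $\R_0(Y)=B^{1/2}\phi_0^*(C^{-1/2}YC^{-1/2})B^{1/2}$. Suppose that neither $\phi_0$ nor $\R_0$ increases the trace of positive elements. Put $E=1-\phi_0^*(1)$ and $Z=C-\phi_0(B)$. Then
\[
\phi(X)=\phi_0(X)+\tr(EX)\,Z/\tr Z
\]
is a channel with $\phi(B)=C$, where the last term is omitted if $Z=0$. The maps $\phi-\phi_0$ and $\R-\R_0$ are completely positive.
\end{lem}

\begin{proof}
We have $E\ge0$, $Z=C^{1/2}(1-\R_0^*(1))C^{1/2}\ge0$ and $\tr Z=\tr(EB)$. The claims follow from these and \eqref{petz}.
\end{proof}

\begin{thm}\label{t2}
Let $P,Q$ be probability vectors on $d$ points, let $0<\mu\le1$, and let $\varepsilon>0$. There are finite dimensional algebras, a channel $\phi$, states $A$ and $B$ with $B$ and $\phi(B)$ faithful, and a measurement, such that the distributions in $A$ and $TA$ are within $\varepsilon$ of $P$ and $Q$, and
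\[
\delta_\phi+\mu^2\delta_\R\le\Lambda_\mu(P,Q)+\varepsilon .
\]
In particular, the constants in \eqref{main} and \eqref{pinsker} are optimal.
\end{thm}

\begin{proof}
If $P=Q$, take the identity channel. Otherwise, mix both vectors with a small multiple of the uniform distribution. By convexity this does not increase $\Lambda_\mu$, so we may assume that all entries are positive.

We first make $w$ periodic. Let $\chi$ be a smooth real function of period $2L$ with $\chi(t)=t$ for $|t|\le L/2$, and put $\bar w=w\circ\chi$. Its values lie on the segment from $P$ to $Q$. So, for large $L$, replacing $w$ by $\bar w$ changes \eqref{Lt} by less than $\varepsilon/2$. Fix such an $L$ and put $\eta=2\pi/L$.

Let $\log b_j$ be the mean of $\log\bar w_j$ over a period. Since $\bar w$ is not constant, Jensen's inequality gives $b_0:=1-\sum_{j=1}^db_j>0$. Let $u_j$ be the periodic harmonic function on the strip with $u_j(it)=\log\bar w_j(t)$ and $u_j(1+it)=\log b_j$. Its means on the two edges agree, so its harmonic conjugate is periodic too. Hence $u_j=\log|f_j|^2$ for an analytic function
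\[
f_j(z)=\sum_{n\in\mathbb Z}a_{j,n}e^{n\eta z/2}
\]
that is smooth on the closed strip.

On $\ell^2(\mathbb Z)$, with basis $(\epsilon_n)$, let $S\epsilon_n=\epsilon_{n+1}$ and $H\epsilon_n=n\eta\,\epsilon_n$. Define
\[
J_j=\sum_na_{j,n}S^n,\qquad U_j=b_j^{-1/2}\sum_na_{j,n}e^{n\eta/2}S^n .
\]
The coefficients in both series decay faster than any power of $|n|$. Under the transform $\hat v(t)=\sum_nv_ne^{in\eta t/2}$, these operators become multiplication by $f_j(it)$ and $b_j^{-1/2}f_j(1+it)$. Thus $\sum_jJ_j^*J_j=1$ and each $U_j$ is unitary. Their commutators $[H,J_j]$ and $[H,U_j]$ become multiplication by $2f_j'(it)$ and $2b_j^{-1/2}f_j'(1+it)$.

Let $\Pi$ be the projection onto $\mathcal H_m=\operatorname{span}\{\epsilon_n:|n|\le m\}$. Put $\N=B(\mathcal H_m)$ and $\M=\bigoplus_{j=0}^d\N$. Let $C=e^{-H}/z_m$ on $\mathcal H_m$, where $z_m$ normalises the trace, and let $B=\bigoplus_{j=0}^db_jC$. Define
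\[
\phi_0(X_0\oplus\dots\oplus X_d)=\sum_{j=1}^d\Pi U_j^*X_jU_j\Pi .
\]
Since $e^{-H/2}S^ne^{H/2}=e^{-n\eta/2}S^n$, the map $\R_0$ of Lemma \ref{l2} is
\[
\R_0(Y)=0\oplus\bigoplus_{j=1}^d\Pi J_jYJ_j^*\Pi .
\]
Neither map increases the trace. Let $\phi$ be the channel given by that lemma.

Fix a finitely supported unit vector $v$. For large $m$, let $A=0\oplus\bigoplus_jp_jv_jv_j^*$, where $v_j=\Pi U_jv/\|\Pi U_jv\|$. The tails of $U_jv$ and $J_jv$ decay faster than any power. So, up to errors in trace norm that are smaller than any power of $1/m$,
\[
\phi A=vv^*,\qquad TA=0\oplus\bigoplus_j(\Pi J_jv)(\Pi J_jv)^* .
\]
Here we used that $\phi-\phi_0$ and $\R-\R_0$ are positive, so their contributions are bounded by the missing trace. The dimensions, and the norms of $\log B$ and $\log C$, are $O(m)$. By Fannes' inequality, the errors therefore change the relative entropies by $o(1)$. With $q_j'=\|J_jv\|^2$, we find as $m\to\infty$ that
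\begin{align*}
D(A\|B)-\log z_m&\to\sum_jp_j\bigl[\log(p_j/b_j)+\langle U_jv,HU_jv\rangle\bigr],\\
D(\phi A\|C)-\log z_m&\to\langle v,Hv\rangle,\\
D(TA\|B)-\log z_m&\to\sum_j\bigl[q_j'\log(q_j'/b_j)+\langle J_jv,HJ_jv\rangle\bigr].
\end{align*}
Let $d\nu=|\hat v|^2dt/2L$ on a period. Then $q_j'=\int\bar w_j\,d\nu$. The commutator formulas and $\partial_xu_j=2\operatorname{Re}(f_j'/f_j)$ give
\begin{align*}
\langle U_jv,HU_jv\rangle&=\langle v,Hv\rangle+\int\partial_xu_j(1+it)\,d\nu,\\
\sum_j\langle J_jv,HJ_jv\rangle&=\langle v,Hv\rangle+\int\sum_j\bar w_j(t)\,\partial_xu_j(it)\,d\nu .
\end{align*}

Now take $v=l^{-1/2}(\epsilon_1+\dots+\epsilon_l)$ and let $l\to\infty$. Then $\nu$ is a Fej\'er kernel and tends to the point mass at $0$, so $q_j'\to q_j$. By \eqref{poisson} and \eqref{limits},
\[
\partial_xu_j(1)=-\int k_1\log\frac{\bar w_j}{b_j},\qquad
\partial_xu_j(0)=\log\frac{b_j}{q_j}+\int k_0\log\frac{\bar w_j}{q_j}.
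\]
Letting first $m$ and then $l$ tend to infinity, we conclude that
\[
\delta_\phi\to\int k_1D(P\|\bar w),\qquad \delta_\R\to\int k_0D(Q\|\bar w).
\]
Measure the index $j$ of the summand, merging the outcomes $0$ and $1$. The distribution in $A$ is $P$, and the distribution in $TA$ tends to $Q$. This proves the first assertion.

For $P=(\frac12+s,\frac12-s)$ and $Q=(\frac12,\frac12)$, Pinsker's inequality is asymptotically an equality along the segment as $s\to0$. Hence $\Lambda_\mu(P,Q)\sim\frac12\mu\arctan(1/\mu)\|P-Q\|_1^2$. For $P=(1,0)$ and $Q=(1-s,s)$, we have $\Lambda_1(P,Q)\sim(\frac\pi2-\log2)s$, while $1-\sum_j\sqrt{p_jq_j}\sim s/2$. A measurement cannot increase the trace distance or decrease the fidelity, so none of the constants can be increased.
\end{proof}

\begin{rem}
For commutative algebras, the first inequality in \eqref{main} holds with Pinsker's constant $1/2$ and without $\delta_\R$. Theorem \ref{t2} shows that non-commutativity lowers this constant by exactly the factor $\pi/4$, even after $\delta_\R$ is included. At the other extreme, $\Lambda_1(P,Q)=\ell(1,0)+\ell(0,1)=\pi$ when $P$ and $Q$ have disjoint supports. So a round trip that returns a state orthogonal to its input loses at least $\pi$ nats.
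\end{rem}

We can now prove the uniform estimate for the iterates.

\begin{thm}\label{t3}
Let $D(A\|B)<\infty$. For all integers $0\le n_0<n_1<\cdots$,
\begin{equation}\label{var}
\sum_{k\ge0}\|T^{n_{k+1}}A-T^{n_k}A\|_1^2\le\frac8\pi\bigl[D(A\|B)-D(\psi A\|B)\bigr].
\end{equation}
In particular, \eqref{rate} holds for all $n\ge0$.

Conversely, there is an absolute constant $c>0$ with the following property. For every $n\ge1$ and $h>0$, there is a channel on a matrix algebra, with a faithful invariant state $B$ and a state $A$, such that $D(A\|B)\le h$ and
\[
\|T^{n+1}A-T^nA\|_1\ge c\min\{1,\sqrt{h/n}\}.
\]
\end{thm}

\begin{proof}
The Petz map of $T^j$ is $T^j$, and that of $\phi T^j$ is $T^j\R$. So every positive power of $T$ is a channel followed by its Petz map. By \eqref{main}, for $m>n$,
\[
\|T^mA-T^nA\|_1^2\le\frac8\pi\bigl[D(T^nA\|B)-D(T^mA\|B)\bigr].
\]
Since $\psi T^m=\psi$, we have $D(T^mA\|B)\ge D(\psi A\|B)$. Summing gives \eqref{var}. The sequence $\|T^{n+1}A-T^nA\|_1$ is non-increasing, so \eqref{rate} follows by taking $n_k=k$.

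For the converse, let $0<r\le1/4$ and consider on the unit circle
\[
f(\zeta)=\frac iM\bigl(\zeta^{-1}+\zeta^{-2}-r\zeta-r^2\zeta^2\bigr),
\]
where $M>0$ is chosen so that $\max|f|=1$. Let $\zeta_0$ be a point where the maximum is attained. As $r\to0$, we have $\zeta_0\to1$ and $f(\zeta_0)\to i$. Fix $r$ such that $|1-f(\zeta_0)^2|\ge1$. There is an absolute integer $a\ge1$ with
\[
1-|f(\zeta)|^2\le a|\zeta-\zeta_0|^2,\qquad |f(\zeta)^2-f(\zeta_0)^2|\le a|\zeta-\zeta_0| .
\]

Put $l=16a^2n$ and $m=l+8n+8$. Let $\Pi$ project $\ell^2(\mathbb Z)$ onto $\mathcal H=\operatorname{span}\{\epsilon_1,\dots,\epsilon_m\}$. On $\mathcal H$, define $K=\Pi f(S)\Pi$ and $g\epsilon_j=r^j\epsilon_j$, where $S$ is the shift used above. Then $K$ is a contraction, and $gS=rSg$ shows that $Kg=gK^*$.

Let $\M=\N=B(\mathbb C\Omega\oplus\mathcal H)$, with $\Omega$ a unit vector. Let $B=C=\beta(1\oplus g^2)$, where the normalising constant satisfies $15/16\le\beta\le1$. Apply Lemma \ref{l2} to $\phi_0(X)=(1\oplus K)X(1\oplus K)^*$. Here $\R_0=\phi_0$ and $Z=B^{1/2}EB^{1/2}$, so $\R=\phi$ and $T=\phi^2$. Also $Z\Omega=0$. Writing $\Pi$ also for the projection of $\mathbb C\Omega\oplus\mathcal H$ onto $\mathcal H$, we get $\Pi\phi(X)\Omega=K\Pi X\Omega$. Therefore
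\begin{equation}\label{corner}
\|T^{n+1}A-T^nA\|_1\ge\|K^{2n}(1-K^2)\Pi A\Omega\| .
\end{equation}

Let $v=l^{-1/2}\sum_{j=4n+5}^{4n+4+l}\zeta_0^{-j}\epsilon_j$. Its support is far enough from the ends that $K^jv=f(S)^jv$ for $j\le2n+2$. Since $\|(S-\zeta_0)v\|^2=2/l$, the spectral measure of $S$ at $v$ gives mass at least $1/2$ to the arc $|\zeta-\zeta_0|^2\le4/l$. On that arc, $|f|^{4n}\ge1-8an/l\ge1/2$ and $|1-f^2|\ge1-2a/\sqrt l\ge1/2$. Hence
\[
\|K^{2n}(1-K^2)v\|\ge1/4 .
\]

Put $\gamma=r^{2m}$ and write $B=B_1+B_2$, where $B_1=\beta(\Omega\Omega^*+\gamma vv^*)$. Then $B_2\ge0$. Let $U$ be the rotation through an angle $\theta\in[0,\pi/4]$ from $\Omega$ towards $v$, and set $A=UB_1U^*+B_2$. Joint convexity and homogeneity of $D$ give
\[
D(A\|B)\le D(UB_1U^*\|B_1)=\beta(1-\gamma)\sin^2\theta\,\log(1/\gamma)\le a'n\sin^2\theta
\]
for an absolute constant $a'$. Moreover, $\Pi A\Omega=\beta(1-\gamma)\sin\theta\cos\theta\,v$. Choose $\sin^2\theta=\min\{1/2,\,h/(a'n)\}$ and apply \eqref{corner}.
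\end{proof}

It remains to decide when the iterates converge in operator norm. For $1<p<\infty$, use the weighted norms $\|\cdot\|_{B,p}$ of \cite{bh,jen}, which are equivalent to the usual ones in the setting of \cite{bh}. Norm convergence then holds if and only if $1$ is isolated in the spectrum of $T$ on $L^2$. For $p=2$ this is the spectral theorem. For other $p$, both implications follow by the interpolation argument of \cite{bh}, since $T^n-\psi$ has norm at most $2$ for $p=1$ and $p=\infty$.

Example (2) shows that $p=1$ is different. We treat it by passing from averages to powers. The summation by parts below comes from Aldous \cite{aldous}, with a partition of unity in $\M$ taking the place of his stopping time.

\begin{lem}\label{l3}
Let $A$ be a state, let $N\ge1$, and put $\bar A=\frac1N\sum_{k=0}^{N-1}T^kA$. Then
\[
\|T^{2N-1}A-\psi A\|_1\le2\|\bar A-\psi A\|_1^{1/2}+\frac{\log2}{2e}.
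\]
\end{lem}

\begin{proof}
By continuity, assume that $A$ is comparable with $B$. Then so are $\bar A$ and $\omega=\psi A$. We first show that $\omega$ can replace $B$ as the reference state.

By the Schwarz inequality and faithfulness of $B$, the fixed points of $T^*$ form a von Neumann subalgebra $\mathcal F$ contained in the multiplicative domain of $T^*$. The map $\psi^*$ is a conditional expectation onto $\mathcal F$ that preserves both $B$ and $\omega$. Hence the cocycle $c_\omega$ takes values in $\mathcal F$ \cite[\S IX.4]{tak}. Put $a=c_\omega(1)$ and $b=c_\omega(1/2)$. Then
\[
\omega^{1/2}x\omega^{1/2}=aB^{1/2}xB^{1/2}a^*,\qquad
\omega^{1/4}x\omega^{1/4}=B^{1/4}b^*xbB^{1/4}.
\]
Since $T^*$ is an $\mathcal F$-bimodule map, \eqref{kms} shows that $T(\omega^{1/2}x\omega^{1/2})=\omega^{1/2}T^*(x)\omega^{1/2}$. It also shows that $T^*$ is a positive contraction for $\langle\cdot,\cdot\rangle_\omega$.

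Now $s^m(1-s)\le1/(em)$ on $[0,1]$ for $m\ge1$, and $\|\omega^{1/2}x\omega^{1/2}\|_1\le\|x\|_\omega\le\|x\|$. Applying the spectral theorem to $x-\frac12$, we obtain
\begin{equation}\label{ritt}
\|T^m(I-T)(\omega^{1/2}x\omega^{1/2})\|_1\le\frac1{2em},\qquad 0\le x\le1 .
\end{equation}

For $0\le k<N$ we have $T^kA/N\le\bar A$. So $T^kA/N=\bar A^{1/2}x_k\bar A^{1/2}$ with $x_k\ge0$ and $\sum_kx_k=1$. Put $Z_k=\omega^{1/2}x_k\omega^{1/2}$ and $\zeta=\bar A^{1/2}-\omega^{1/2}$. Then $T^kA/N-Z_k=\zeta x_k\bar A^{1/2}+\omega^{1/2}x_k\zeta$. The H\"older, Cauchy--Schwarz and Powers--St{\o}rmer inequalities give
\[
\sum_k\|T^kA/N-Z_k\|_1\le2\|\zeta\|_2\le2\|\bar A-\omega\|_1^{1/2}.
\]
Let $n=2N-1$. Since $T^nA=\sum_kT^{n-k}(T^kA/N)$, the same quantity bounds $\|T^nA-\sum_kT^{n-k}Z_k\|_1$. Finally, $\sum_kZ_k=\omega=T^n\omega$, so
\[
\sum_kT^{n-k}Z_k-\omega=\sum_{j=1}^{N-1}T^{n-j}(I-T)\sum_{k\ge j}Z_k .
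\]
By \eqref{ritt}, the right side has norm at most $\frac1{2e}\sum_{m=N}^{2N-2}\frac1m\le\frac{\log2}{2e}$.
\end{proof}

Let $\kappa\in[0,\infty]$ be the least constant such that $\|A-\psi A\|_1\le\kappa\|A-TA\|_1$ for all states $A$. It measures how far an almost recoverable state can be from its recoverable part. Let $n_*$ be the least $n\ge1$ such that $\|T^nA-\psi A\|_1\le1/2$ for all states $A$, with $n_*=\infty$ if there is none.

\begin{thm}\label{t4}
We have $\kappa/2\le n_*\le144\kappa+1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $T^n\to\psi$ in operator norm on $L^1(\M)$;
\item[(ii)] $I-T$ has closed range in $L^1(\M)$;
\item[(iii)] $\kappa<\infty$.
\end{enumerate}
When they hold, $\|T^n-\psi\|_{L^1\to L^1}\le2^{\,1-\lfloor n/n_*\rfloor}$ for $n\ge n_*$.
\end{thm}

\begin{proof}
Suppose that $n_*<\infty$. By the Jordan decomposition, $T^{n_*}-\psi$ has norm at most $1/2$ on self-adjoint elements. Since $(T^{n_*}-\psi)^j=T^{jn_*}-\psi$, the stated decay follows by taking real and imaginary parts. Also,
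\begin{align*}
\|A-\psi A\|_1&\le\|A-T^{n_*}A\|_1+\|(T^{n_*}-\psi)(A-\psi A)\|_1\\
&\le n_*\|A-TA\|_1+\tfrac12\|A-\psi A\|_1 ,
\end{align*}
so $\kappa\le2n_*$.

Suppose that $\kappa<\infty$, and take $N=\max\{1,\lceil72\kappa\rceil\}$. The average in Lemma \ref{l3} satisfies $\psi\bar A=\psi A$ and $\|\bar A-T\bar A\|_1\le2/N$. Hence $\|\bar A-\psi A\|_1\le2\kappa/N\le1/36$. The lemma gives
\[
\|T^{2N-1}A-\psi A\|_1\le\frac13+\frac{\log2}{2e}<\frac12 .
\]
Thus $n_*\le2N-1\le144\kappa+1$, and (iii) implies (i).

If (i) holds, then $I-T$ is invertible on $\ker\psi$, so its range is the closed subspace $\ker\psi$. If (ii) holds, the open mapping theorem bounds the distance from $A$ to $\ker(I-T)$ by a constant times $\|A-TA\|_1$. Since $\|A-\psi A\|_1$ is at most twice that distance, (iii) follows.
\end{proof}

\begin{rem}
The two questions that the sender might ask have different answers. The time needed to become almost recoverable is bounded by relative entropy alone, for every channel. The time needed for all states to come close to their recoverable parts is comparable to $\kappa$, which may be infinite. The constants in \eqref{main} are exact, whereas in \eqref{rate} we have only shown that the order is optimal. We do not know the best constant in \eqref{rate} as $n\to\infty$.
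\end{rem}

\end{document}
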